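# An effective pseudo-split criterion for arithmetic surjectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loughran, Skorobogatov and Smeets characterised the morphisms of smooth proper varieties over a number field, with geometrically integral generic fibre, that are surjective on local points outside an unspecified finite set of places. We make this set explicit, for all morphisms of quasi-projective varieties. For a fixed number of variables, its size is polynomial in the number and degree of the equations and linear in their logarithmic height. The criterion also holds over global function fields whose characteristic exceeds an explicit bound. The same construction lowers Brown's bound in the Ax–Kochen theorem from a tower of seven exponentials to a tower of four.

## 1. Introduction

### 1.1. Previous results

Let $f:X\to Y$ be a dominant morphism of smooth, proper, geometrically integral varieties over a number field $k$, with geometrically integral generic fibre. Proving a conjecture of Colliot-Thélène, Denef [De] gave a sufficient condition for $X(k_v)\to Y(k_v)$ to be surjective for almost all $v$.

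Loughran, Skorobogatov and Smeets [LSS, Theorem 1.4] showed that this surjectivity holds if and only if all codimension one fibres of all smooth modifications of $f$ are pseudo-split. They also gave a criterion for each individual place outside some finite set, and deduced that the set of places of surjectivity is frobenian [LSS, Theorems 1.5, 1.6]. Liang observed that one exceptional set works for all finite extensions of the $k_v$ (see the last remark of [LSS]).

Pop [Po] extended the almost-all criterion to arbitrary varieties and to further ground fields of characteristic zero. In positive characteristic he obtained sufficiency under an unproved hypothesis of Ax–Kochen–Ershov type. Gvirtz [Gv] and Cai [Ca] treated zero-cycles. The proofs of Denef, Loughran–Skorobogatov–Smeets and Pop use weak toroidalisation or model theory, and give no bound for the exceptional places.

The motivating case is the Ax–Kochen theorem [AK]: for $p>p_0(d)$, every form of degree $d$ in more than $d^2$ variables over $\mathbf Q_p$ has a nontrivial zero. Small bounds are known for $d\le3$ and $d=5,7,11$ (see [HB, BK]). For general $d$, the best bound I know of is Brown's [Br], quoted in [HB, (2)]:
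$$p_0(d)\le 2^{2^{2^{2^{2^{d^{11^{4d}}}}}}}.\tag{1}$$

### 1.2. Definitions

Let $k$ be a finite extension of $k_0=\mathbf Q$ or $\mathbf F_p(\theta)$. Let $\mathcal O$ be the integral closure in $k$ of $\mathbf Z$ or $\mathbf F_p[\theta]$. *Finite places* are maximal ideals of $\mathcal O$, and $q_v=\#(\mathcal O/v)$.

For $a\in k$, let $|a|$ be the largest value at $a$ of an extension to $k$ of the standard absolute value at infinity of $k_0$. For a polynomial $P$, let $\|P\|$ be the sum of $|a|$ over its coefficients $a$. This norm is subadditive and submultiplicative.

A set of polynomials has *size* $(M,H)$ if it has at most $M$ elements, each of total degree at most $M$ and norm at most $H$. Here $M\ge5$ is an integer and $H\ge2$. Throughout, $\mathcal P\subset\mathcal O[T_1,\dots,T_n]$ has size $(M,H)$ and contains $T_1,\dots,T_n$. We put
$$N=M^{5^n},\qquad Q=2^{2^{N^2}},$$
and **we assume that $\operatorname{char}k=0$ or $\operatorname{char}k>N$**. In §2 we construct from $\mathcal P$ an explicit element
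$$\Delta\in\mathcal O\setminus\{0\},\qquad |\Delta|\le H^{N^2}.$$
Put $R=\mathcal O[1/\Delta]$.

We say that $\mathcal P$ *presents* $f:X\to Y$ if:

- $Y\subset\mathbf P_k^{m-1}$ and $X\subset Y\times\mathbf P_k^{n-m-1}$ are locally closed, and $f$ is the projection;
- the underlying sets of $X$ and $Y$ are Boolean combinations of zero sets of bihomogeneous members of $\mathcal P$, those for $Y$ involving only $T_1,\dots,T_m$.

Every morphism of quasi-projective varieties has a presentation, through its graph.

Following Pop, we use valuations on all residue fields of $Y$. A *test valuation* is a valuation $w$ of $\kappa(\eta)/k$, for some point $\eta\in Y$, that is trivial or divisorial. By a theorem of Zariski, this is equivalent to
$$\operatorname{trdeg}_k\kappa(w)\ge\operatorname{trdeg}_k\kappa(\eta)-1.$$
Let $\mathcal O_w$ be its valuation ring, which is excellent. Separable closures are denoted by a superscript $s$.

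For $\sigma\in\operatorname{Gal}(\kappa(w)^s/\kappa(w))$, we say that $f$ is *$\sigma$-split at $w$* if there are a smooth $\mathcal O_w$-scheme $\mathcal U$ of finite type and a $\kappa(\eta)$-morphism $\mathcal U_{\kappa(\eta)}\to X_\eta$ such that $\sigma$ fixes a connected component of $\mathcal U_{\kappa(w)^s}$. We call $f$ *pseudo-split* if this holds for all $w$ and $\sigma$. In the setting of [LSS], this recovers their condition (§7).

Let $q$ be a power of $q_v$. A *$(v,q)$-Frobenius* is an element of $\operatorname{Gal}(k^s/k)$ that fixes a prime above $v$ and induces $x\mapsto x^q$ on its residue field. Consider the condition

> $\mathrm{PS}(v,q)$: $f$ is $\sigma$-split at $w$ for every test valuation $w$ and every $\sigma$ whose restriction to $k^s$ is a $(v,q)$-Frobenius.

### 1.3. Results

**Theorem A.** *Let $\mathcal P$ present $f:X\to Y$. Let $v$ range over the finite places not dividing $\Delta$. Let $K$ range over the finite extensions of $k_v$, and write $\mathbf F_q$ for its residue field.*

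1. *If $\mathrm{PS}(v,q)$ holds, then $f(X(K))=Y(K)$.*
2. *If $q>Q$, the converse holds.*
3. *The following are equivalent:*
   - *(a) $f(X(k_v))=Y(k_v)$ for almost all $v$;*
   - *(b) $f$ is pseudo-split;*
   - *(c) $f(X(K))=Y(K)$ for **every** $v\nmid\Delta$ and every $K$.*
4. *There is a finite Galois extension $k'/k$, unramified at all $v\nmid\Delta$, such that for $q>Q$ surjectivity on $K$-points depends only on the conjugacy class of a $(v,q)$-Frobenius in $\operatorname{Gal}(k'/k)$.*

*If $Y$ is smooth and irreducible and $f$ is proper, it suffices throughout to use the test valuations of $k(Y)$.*

Thus, under the hypothesis of Denef or of Loughran–Skorobogatov–Smeets, the set $S$ of finite places where surjectivity fails satisfies
$$\sum_{v\in S}\log q_v\le [k:k_0]\,M^{2\cdot5^n}\log H.\tag{2}$$
For fixed $n\ge5$, this bound has the right shape up to the exponent of $M$ (§7).

**Theorem B.** *Let $K_1,K_2$ be complete discretely valued fields whose valuation rings are $R$-algebras and whose residue fields are isomorphic over $R$. Let $\phi$ be a Boolean combination of conditions $P=0$ and $\operatorname{val}P\le\operatorname{val}P'$ with $P,P'\in\mathcal P$. Then any sentence $\mathsf Q_1T_1\cdots\mathsf Q_nT_n\,\phi$, with $\mathsf Q_i\in\{\forall,\exists\}$, holds in $K_1$ if and only if it holds in $K_2$.*

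**Corollary C.** *Let $d\ge4$. Call a prime $p$ exceptional if some form of degree $d$ in more than $d^2$ variables, over some finite extension of $\mathbf Q_p$, has no nontrivial zero. The product of all exceptional primes is at most*
$$2^{2^{2^{(4d)^d}}}.$$

What is new is the explicit exceptional set in all three theorems of [LSS], the unconditional criterion over function fields of characteristic greater than $N$, and the improvement of (1). Function fields of characteristic at most $N$ are not covered. I do not claim that $Q$, or the dependence on $n$, is optimal.

### 1.4. Method

We parametrise all points over all complete discretely valued fields over $R$ by Laurent series with coefficients in smooth $R$-algebras. The spectra of these algebras are towers of punctured lines and étale covers. So their geometric components have good reduction over $R$, and their points over finite fields can be found with Weil's bound for curves. No resolution of singularities is needed.

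Several ingredients are classical. The elimination step is Collins's projection operator [Col]. Expanding roots away from a discriminant is Jung's method. Passing to a nearest root is the idea behind the cell decompositions of Cohen, Denef and Pas [Coh, Pa]. The towers are a variant of Artin's iterated elementary fibrations, and §6 uses the standard twisting proof of the geometric Chebotarev theorem.

## 2. The element $\Delta$

For a polynomial $G(T)$ of formal degree $l\ge1$ and for $0\le j<l$, let $\operatorname{psc}_j(G)$ be the $j$th principal subresultant coefficient of $G$ and $dG/dT$. It is a minor of order $2l-1-2j$ of their Sylvester matrix. We use the following fact [BPR, §4.2].

> Over a field of characteristic $0$ or greater than $l$, a polynomial $G$ of degree $l$ has exactly $l-j$ distinct roots in an algebraic closure, where $j$ is least with $\operatorname{psc}_j(G)\neq0$.

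Put $\mathcal P_n=\mathcal P$. Given $\mathcal P_i\subset\mathcal O[T_1,\dots,T_i]$, regard its members as polynomials in $T_i$. Let $\mathcal P_{i-1}$ consist of

- all coefficients of members of $\mathcal P_i$;
- all $\operatorname{psc}_j((PP')_{\le l})$, for $P,P'\in\mathcal P_i$ and $0\le j<l\le\deg_{T_i}(PP')$.

Here the subscript $\le l$ denotes truncation to degree $l$, and $P=P'$ is allowed. A nonzero member of $\mathcal P$ involving only $T_1,\dots,T_i$ lies in $\mathcal P_i$.

Suppose that $\mathcal P_i$ has size $(\mu,\lambda)$. Then $\mathcal P_{i-1}$ has at most $\mu(\mu+1)+\mu^3(2\mu+1)\le\mu^5$ members. The determinants have order less than $4\mu$. Their entries have degree at most $2\mu$, and the norms in each row sum to at most $2\mu\lambda^2$. So they have degree at most $8\mu^2\le\mu^5$ and norm at most
$$(2\mu\lambda^2)^{4\mu}\le\lambda^{4\mu(\mu+2)}\le\lambda^{\mu^4}.$$
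By induction, $\mathcal P_{n-j}$ has size $(M_j,H^{M_j/M})$, where $M_j=M^{5^j}$. Define
$$\Delta=N!\prod_{a\in\mathcal P_0\setminus\{0\}}a.$$
Then $\Delta\ne0$ and $|\Delta|\le N!\,H^{N^2/M}\le H^{N^2}$. Every field over $R$ has characteristic $0$ or greater than $N$. Finally put
$$\delta_i=M_{n-i}^2,\qquad D=\delta_1\cdots\delta_n,\qquad\text{so that } D^2=N/M.$$

## 3. Charts

Let $A$ be a domain. The *leading term* of a nonzero Laurent series is its term of lowest order. A series is a unit of $A((t))$ exactly when its leading coefficient is a unit of $A$.

A *good pair of level $i$* is a pair $(A,\mathbf x)$ such that $A$ is a domain smooth over $R$, $\mathbf x\in A((t))^i$, and $P(\mathbf x)$ is zero or a unit for every $P\in\mathcal P_i$. The pair $(R,\emptyset)$ is good of level $0$. Put $e=N!$ and $u=t^{1/e}$.

**Lemma 3.1.** *Let $(A,\mathbf x)$ be good of level $i-1$. There are a connected finite étale Galois extension $A'/A$, in which $z^e-1$ splits, and a nonempty set $Z\subset A'((u))$ with the following properties.*

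1. *$\#Z\le\delta_i$, and $Z$ is the set of roots of the nonzero polynomials $P(\mathbf x,T)$, $P\in\mathcal P_i$.*
2. *Each of these polynomials is a unit of $A((t))$ times a product of factors $T-c$ with $c\in Z$.*
3. *Differences of distinct elements of $Z$ are units.*

*Proof.* The ring $\Lambda=A((t))$ is a regular domain. First let $Z$ be the set of roots in an algebraic closure of $\operatorname{Frac}\Lambda$. It has at most $\delta_i$ elements, and contains $0$ because $T_i\in\mathcal P_i$. The top coefficient of each nonzero $P(\mathbf x,T)$ is a unit, so $\Lambda[Z]$ is integral over $\Lambda$.

Let $c\ne c'$ be roots of nonzero polynomials $P(\mathbf x,T)$ and $P'(\mathbf x,T)$, and let $G$ be the product of these. Its degree is at most $N$, its top coefficient is a unit, and each $\operatorname{psc}_j(G)$ is zero or a unit. So reduction modulo any maximal ideal of $\Lambda[Z]$ preserves the number of distinct roots of $G$. Hence $c-c'$ is a unit of $\Lambda[Z]$.

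The elements of $Z$ are separable over $\operatorname{Frac}\Lambda$, and $\Lambda$ is normal. Therefore $F=\prod_{c\in Z}(T-c)$ lies in $\Lambda[T]$ and has unit discriminant. The order of its Galois group divides $e$, which is invertible.

Consider the normalisation of $A[[u]]$ in the finite étale $A((u))$-algebra $A((u))[T]/(F)$. By Abhyankar's lemma [SGA1, X 3.6] it is unramified over the prime $(u)$. By purity of the branch locus [SGA1, X 3.1] it is finite étale over $A[[u]]$. As $A[[u]]$ is $u$-adically complete, it has the form $A_1[[u]]$ with $A_1/A$ finite étale.

Choose a connected Galois extension $A'/A$ splitting $A_1$ and $z^e-1$. Then $F$ splits in the domain $A'((u))$, and we identify $Z$ with its set of roots there. ∎

Fix such an $A'$ for each good pair, and a primitive $e$th root of unity $\zeta\in A'$. The group $\operatorname{Gal}(A'/A)$ acts on the coefficients of $A'((u))$, and there is also the automorphism $\rho:u\mapsto\zeta u$. These automorphisms preserve $Z$ and commute with truncation.

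### Successors

For $c\in Z$ and $a\in\frac1e\mathbf Z\cup\{\infty\}$, let $c_{<a}$ be the sum of the terms of $c$ whose exponent in $t$ is less than $a$. Suppose that $b=c_{<a}$ has only integer exponents, and put
$$Z_b=\{c'\in Z: c'_{<a}=b\}.$$
Let $A_b\subset A'$ be the ring fixed by the stabiliser of $b$ in $\operatorname{Gal}(A'/A)$. It is finite étale over $A$ of degree at most $\#Z\le\delta_i$, and $b\in A_b((t))$. If $a<\infty$, let $\Gamma\subset A'$ be the set of coefficients of $t^a$ in the members of $Z_b$.

A *successor* of $(A,\mathbf x)$ is a pair $(B,(\mathbf x,\xi))$ of one of three types.

- **I.** $a=\infty$. Put $B=A_b$ and $\xi=b$.
- **II.** $a\in\mathbf Z$. Put $h=\prod_{\gamma\in\Gamma}(z-\gamma)\in A_b[z]$, $B=A_b[z,1/h]$ and $\xi=b+zt^a$.
- **III.** $a$ is finite, $a\notin\mathbf Z$ and $0\notin\Gamma$. Put $h=1$, $B=A_b[z]$ and $\xi=b+zt^{\lceil a\rceil}$.

A difference of distinct elements of $\Gamma$ is the leading coefficient of a difference of elements of $Z$. So $h$ has unit discriminant. Its degree is at most $\delta_i$.

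**Lemma 3.2.** *Every successor is good of level $i$.*

*Proof.* The ring $B$ is a domain smooth over $A$. Put $B'=B\otimes_{A_b}A'$, a domain finite over $B$. An element of $B$ that is a unit in $B'$ is a unit in $B$. So by Lemma 3.1(2) it suffices to show that $\xi-c'$ is zero or a unit of $B'((u))$ for each $c'\in Z$.

In type I this is Lemma 3.1(3). In the other types, if $c'\notin Z_b$, then $\xi-c'$ has the same leading term as the unit $c-c'$.

Let $c'\in Z_b$ have coefficient $\gamma$ at $t^a$. In type II the leading coefficient of $\xi-c'$ is the unit $z-\gamma$. In type III it is $-\gamma$. This is a unit because $c'-\rho(c')$ has the nonzero leading coefficient $(1-\zeta^{ea})\gamma$. ∎

A *chart* is a good pair obtained from $(R,\emptyset)$ by repeatedly taking successors. One chart *lies over* another if it is obtained from it in this way.

### Evaluation

Let $K$ be a complete discretely valued field whose valuation ring $\mathcal O_K$ is an $R$-algebra. Fix a uniformiser $\pi$, with $\operatorname{val}\pi=1$. An $R$-homomorphism $\alpha:A\to\mathcal O_K$ gives a ring homomorphism
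$$\alpha_*:A((t))\to K,\qquad \sum a_jt^j\mapsto\sum\alpha(a_j)\pi^j.$$
If $g$ is zero or a unit, then
$$\operatorname{val}(\alpha_*g)=\operatorname{ord}_t g.\tag{3}$$
We write $\bar\alpha$ for the reduction of $\alpha$ modulo $\pi$.

**Proposition 3.3.** *Let $(A,\mathbf x)$ be a chart of level less than $n$, let $\alpha:A\to\mathcal O_K$, and let $x\in K$. There are a successor $(B,(\mathbf x,\xi))$ and an extension $\beta:B\to\mathcal O_K$ of $\alpha$ with $\beta_*\xi=x$.*

*Proof.* Extend $\alpha$ to $\alpha':A'\to\mathcal O_{K'}$, with $K'/K$ finite, unramified and Galois. The field $L=K'(\pi^{1/e})$ is Galois over $K$ and has degree $e$ over $K'$. Sending $u$ to $\pi^{1/e}$ gives a homomorphism $\varepsilon:A'((u))\to L$ that extends $\alpha_*$ and satisfies (3).

For each $\tau\in\operatorname{Gal}(L/K)$ we have $\tau\varepsilon=\varepsilon g_\tau$, where $g_\tau$ is the composite of an element of $\operatorname{Gal}(A'/A)$ and a power of $\rho$. The automorphism $\rho$ itself occurs as some $g_\tau$.

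Choose $c\in Z$ maximising $a=\operatorname{val}(x-\varepsilon c)$, and put $b=c_{<a}$. By Lemma 3.1(3) and (3), the set of all maximisers is
$$\{c'\in Z:\operatorname{ord}_t(c-c')\ge a\}=\{c'\in Z:c'_{<a}=b\}.$$
Since $x\in K$, this set is stable under every $g_\tau$. Hence every $g_\tau$ fixes $b$. Invariance under $\rho$ shows that $b$ has integer exponents. Invariance under all the $g_\tau$ then shows that $\alpha'(A_b)$ is fixed by $\operatorname{Gal}(K'/K)$, so it lies in $\mathcal O_K$. Let $\beta$ equal $\alpha'$ on $A_b$.

If $a=\infty$, then $x=\varepsilon b$ and type I applies. Otherwise $x-\varepsilon b$ lies in $K$ and has valuation at least $a$. Write it as $z_0\pi^{\lceil a\rceil}$ with $z_0\in\mathcal O_K$.

If $a\in\mathbf Z$, the equalities $\operatorname{val}(x-\varepsilon c')=a$ for $c'\in Z_b$ say that $z_0-\alpha'(\gamma)$ is a unit for all $\gamma\in\Gamma$. So $z\mapsto z_0$ defines $\beta$ on the successor of type II.

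If $a\notin\mathbf Z$, then $\operatorname{val}(x-\varepsilon b)>a$, so $\operatorname{val}\varepsilon(c'-b)=a$ for all $c'\in Z_b$. Hence $0\notin\Gamma$, and $z\mapsto z_0$ defines $\beta$ on the successor of type III. ∎

**Proof of Theorem B.** Identify the two residue fields. Let $(A,\mathbf x)$ be a chart of level $i$, and let $\alpha_\nu:A\to\mathcal O_{K_\nu}$ ($\nu=1,2$) have the same reduction. We show by descending induction on $i$ that $\mathsf Q_{i+1}T_{i+1}\cdots\mathsf Q_nT_n\,\phi$ has the same truth value at $\alpha_{1*}\mathbf x$ and at $\alpha_{2*}\mathbf x$. The case $i=0$ is the theorem.

For $i=n$ use (3). For $i<n$, take $x_1\in K_1$ and write $x_1=\beta_{1*}\xi$ by Proposition 3.3. As $B$ is smooth over $A$, Hensel's lemma lifts $\bar\beta_1$ to a map $\beta_2:B\to\mathcal O_{K_2}$ extending $\alpha_2$. By induction, the formula with one quantifier fewer has the same truth value at $(\alpha_{1*}\mathbf x,x_1)$ and at $(\alpha_{2*}\mathbf x,\beta_{2*}\xi)$. The same holds with the two fields exchanged, which handles both quantifiers. ∎

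**Proof of Corollary C.** It suffices to treat forms in $d^2+1$ variables. Take $k=\mathbf Q$, $m=\binom{d^2+d}{d}$ and $n=m+d^2+1\le2m$. Let $\mathcal P$ consist of the $n$ variables and the universal form. It has size $(n+1,n+1)$.

By Lang's theorem [La], every form of degree $d$ in $d^2+1$ variables over $\mathbf F_q((t))$ has a nontrivial zero. So by Theorem B every exceptional prime divides $\Delta$. Now
$$\log_2\log_2|\Delta|\le(2\cdot5^n+1)\log_2(n+1)\le2^{3n}.$$
For $d\ge4$ we have $d^d/d!\le4^d/24$, by induction. Therefore
$$m\le (d+1)^d\,\frac{d^d}{d!}\le 3d^d\,\frac{4^d}{24}=\frac{(4d)^d}8,$$
and $3n\le(4d)^d$. ∎

## 4. Towers

In this section schemes are regular and of finite type over $R$ or over a field that is an $R$-algebra. A *cover* is a finite étale morphism, not necessarily surjective. It is *mild* if the orders of its monodromy groups have no prime factor greater than $N$. These orders are then invertible. Covers of degree at most $N$ are mild, and mildness is preserved by base change, composition and passage to quotient covers.

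A *punctured line* over $S$ is the complement in $\mathbf A^1_S$ of the zero set of a monic polynomial with unit discriminant. The degree of the polynomial is the number of punctures.

A *tower* $\mathcal T\to S$ is a composite $\mathcal T=\mathcal T_n\to\dots\to\mathcal T_0=S$ in which each step factors as $\mathcal T_i\to\mathcal T_i'\to\mathcal T_{i-1}$, where

- $\mathcal T_i'\to\mathcal T_{i-1}$ is a cover of degree at most $\delta_i$;
- $\mathcal T_i\to\mathcal T_i'$ is the identity or a punctured line with at most $\delta_i$ punctures.

Towers are stable under base change. If a chart with ring $B$ lies over a chart with ring $A$, then $\operatorname{Spec}B\to\operatorname{Spec}A$ is a tower, after inserting identity steps. This includes the case $A=R$.

**Lemma 4.1.** *Let $\mathcal T\to S$ be a punctured line with $r$ punctures, and let $W\to\mathcal T$ be mild of degree at most $d$. Then $W\to S$ factors as $W\to W_1\to S$, where $W_1\to S$ is mild of degree at most $d$, and $W\to W_1$ is smooth with nonempty geometrically connected curves as fibres. If such a curve has genus $g$ and $\nu$ geometric points at infinity, then $2g+\nu-1\le dr$.*

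*Proof.* We may assume that $S$ is connected. Let $\overline W$ be the normalisation of $\mathbf P^1_S$ in $W$. The boundary $\mathbf P^1_S\setminus\mathcal T$ is a divisor étale over $S$. By Abhyankar's lemma [SGA1, XIII 5.3], étale locally along the boundary, $\overline W$ is a disjoint union of schemes obtained by extracting a root, of invertible order, of a local equation of the boundary. So $\overline W$ is smooth and proper over $S$, and $W$ is dense in every fibre.

Let $W_1$ be the Stein factor of $\overline W\to S$. It is finite étale over $S$ [SGA1, X 1.2]. The cover $W_1\times_S\mathcal T$ of $\mathcal T$ is a quotient of $W$, and $\pi_1(\mathcal T)\to\pi_1(S)$ is surjective. Hence $W_1$ is mild of degree at most $d$.

A geometric fibre of $W\to W_1$ is a tame cover of the punctured line, of some degree $d'\le d$. The Riemann–Hurwitz formula gives $2g-2+\nu=d'(r-1)$. ∎

**Lemma 4.2.** *Let $\mathcal T\to S$ be a tower and let $W\to\mathcal T$ be mild of degree at most $d$.*

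1. *There is a factorisation $W\to\pi_0(W/S)\to S$ in which the first map is smooth with nonempty geometrically connected fibres, and the second is mild of degree at most $dD$.*
2. *If $q>d^2N$, every $\mathbf F_q$-point of $\pi_0(W/S)$ lifts to $W$.*
3. *Suppose that $S$ is the spectrum of an algebraically closed field. Then the group of any connected mild Galois cover of a component of $\mathcal T$ is generated by $2D$ elements.*

By (1), the geometric points of $\pi_0(W/S)$ are the components of the geometric fibres of $W$. The factorisation is unique, so $S$-automorphisms of $W$ act on $\pi_0(W/S)$.

*Proof.* (1) Descend the tower. At a punctured line apply Lemma 4.1. At a step $\mathcal T_i'\to\mathcal T_{i-1}$, regard the current cover as a cover of $\mathcal T_{i-1}$; this multiplies its degree by at most $\delta_i$.

(2) At the $i$th punctured line the current cover has degree at most $d\delta_{i+1}\cdots\delta_n$. So $W\to\pi_0(W/S)$ is a composite of families of smooth geometrically connected curves with $\nu\ge1$ and $2g+\nu-1\le dD$. By Weil's bound, such a curve over $\mathbf F_q$ has at least
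$$q+1-2g\sqrt q-\nu\ge q-dD\sqrt q>0$$
rational points. Lift the given point one step at a time.

(3) We bound the number of generators while ascending the tower, starting from $0$. Suppose that $r$ generators suffice at some stage.

After a cover of degree at most $\delta_i$, take the Galois closure over the previous stage. The group in question is then a quotient of a subgroup of index at most $\delta_i$ in a group with $r$ generators. By Schreier's formula, $\delta_ir$ generators suffice.

After a punctured line, let $W$ be connected, mild and Galois with group $G$. The cover $W_1$ of Lemma 4.1 is connected and Galois with group $G/G_0$, where $G_0$ is the stabiliser of a component of a geometric fibre of $W$. So $G_0$ is the group of a connected tame Galois cover of an affine line with at most $\delta_i$ punctures. It is generated by $\delta_i$ elements [SGA1, XIII 2.12]. Hence $r+\delta_i$ generators suffice for $G$.

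The final bound is $\sum_i\delta_i\cdots\delta_n\le2D$. ∎

There are infinitely many charts. The next lemma gives the finiteness we need. Put $C=(D!)^{(D!)^{2D}}$. Since $D!\le2^N$ and $2D\le N/2$, we have $\log_2(C^2N)\le3N\,2^{N^2/2}\le 2^{N^2}$. Thus
$$C^2N\le Q.\tag{4}$$

**Lemma 4.3.** *There is a finite Galois extension $k'/k$, unramified over $R$, with the following property. For each chart $(A,\mathbf x)$ there is a connected mild Galois cover $V\to\operatorname{Spec}A$, with group $G$, such that:*

1. *$V$ splits every cover of $\operatorname{Spec}A$ of degree at most $D$;*
2. *the stabiliser in $G$ of any geometric point of $J=\pi_0(V/R)$ has order at most $C$;*
3. *$\operatorname{Gal}(k^s/k')$ acts trivially on $J(k^s)$.*

*Proof.* Consider all connected Galois covers $V$ whose group $G$ embeds in a finite power of the symmetric group $\mathfrak S_D$. They are mild, and their class is closed under composita.

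Since $J$ is connected, the stabiliser of any geometric point of $J$ is the kernel $G_0$ of the action of $G$ on $J$. It is the Galois group of a component of a geometric fibre of $V$ over a component of the corresponding fibre of $\operatorname{Spec}A$. By Lemma 4.2(3), there are at most $(D!)^{2D}$ homomorphisms $G_0\to\mathfrak S_D$. They separate the elements of $G_0$, so $\#G_0\le C$. This is (2).

Choose at most $C$ homomorphisms $G\to\mathfrak S_D$ whose common kernel $U$ meets $G_0$ trivially. A geometric fibre of $\operatorname{Spec}A$ has at most $D$ components, so $G$ has at most $D$ orbits on a geometric fibre of $J$. Hence $J/U$ is a mild cover of $\operatorname{Spec}R$ of degree at most $D\,(D!)^C$. Also $J\to J/U$ is Galois with group $U$, so it is a compositum of mild covers of degree at most $D!$.

A connected cover of $\operatorname{Spec}R$ has only finitely many mild covers of each degree. For number fields this is Hermite's theorem. For function fields it follows from finite generation of the tame fundamental group. So $J/U$, and then $J$, belongs to a finite list independent of $A$ and $V$. Let $k'$ be the splitting field of that list. This gives (3).

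Finally, $\#G\le C\deg J$ is bounded. So there is a largest $V$ in the class, and it satisfies (1). ∎

## 5. Charts and test valuations

From now on $\mathcal P$ presents $f$. Because $T_1,\dots,T_n\in\mathcal P$, whether a vector represents a point of $Y$, or of $X$, depends only on which members of $\mathcal P_m$, or of $\mathcal P_n$, vanish at it.

A *$Y$-chart* is a chart $(A,\mathbf y)$ of level $m$ such that $\mathbf y$ represents a point of $Y$ over $\operatorname{Frac}(A((t)))$. A *solution* over it is a chart $(B,(\mathbf y,\mathbf x))$ of level $n$, lying over it, that represents a point of $X$ in the same sense. For a solution put
$$I_B=\pi_0(\operatorname{Spec}B/\operatorname{Spec}A).$$
This is a cover of $\operatorname{Spec}A$ of degree at most $D$.

**Proposition 5.1.** *Let $K\supset k$ be a complete discretely valued field with $R\subset\mathcal O_K$ and residue field $\kappa$.*

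1. *The points of $Y(K)$ are exactly those represented by $\alpha_*\mathbf y$, for $Y$-charts $(A,\mathbf y)$ and maps $\alpha:A\to\mathcal O_K$.*
2. *The point $\alpha_*\mathbf y$ lifts to $X(K)$ if and only if some solution $B$ has a $\kappa$-point above $\bar\alpha$.*
3. *If $\kappa$ is finite, this holds if and only if some $I_B$ has a $\kappa$-point above $\bar\alpha$.*

*Proof.* By (3) in §3, evaluation does not change which polynomials vanish. So part 1 and the forward implication of part 2 follow by iterating Proposition 3.3. Conversely, a $\kappa$-point of $B$ above $\bar\alpha$ lifts, by smoothness, to an extension $\beta:B\to\mathcal O_K$ of $\alpha$. Then $\beta_*(\mathbf y,\mathbf x)$ is the required point.

If $\kappa$ is finite, then $\#\kappa>N$. So part 3 follows from Lemma 4.2(2) with $d=1$. ∎

A point $y\in Y(K)$ with image $\eta\in Y$ embeds $\kappa(\eta)$ in $K$. It therefore *induces* a valuation $w$ on $\kappa(\eta)$, with $\kappa(w)\subset\kappa$.

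**Lemma 5.2.** *Let $(A,\mathbf y)$ be a $Y$-chart and $E=\operatorname{Frac}A$. The point $\mathbf y\in Y(E((t)))$ induces a test valuation.*

*Proof.* Let $z_1,\dots,z_r$ be the variables introduced by the steps of types II and III in the construction of the chart. At each step embed $A'$, over $A_b$, in an algebraic closure $\bar E$ of $E$. We work in $\bar E((u))$.

A coordinate introduced by a step of type I is algebraic over the earlier coordinates. So $k(\mathbf y)$ has transcendence degree at most $r$ over $k$.

Consider the step introducing $z_j$ and the coordinate $\xi$. Let $\bar c$ be the average of the elements of $Z_b$. It is algebraic over $k(\mathbf y)$, and $\bar c_{<a}=b$. It is invariant under $\rho$, so it has integer exponents. Hence $\omega_j=\xi-\bar c$ has leading term
$$(z_j-\gamma_j)\,t^{\lceil a\rceil},$$
with $\gamma_j$ algebraic over $k(z_1,\dots,z_{j-1})$.

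These $r$ leading coefficients are algebraically independent over $k$. The Laurent monomials of order zero in the $\omega_j$ form a group of rank at least $r-1$. So the field $F=k(\mathbf y,\omega_1,\dots,\omega_r)$ has transcendence degree at most $r$, and its residue field has transcendence degree at least $r-1$.

In an extension of valued fields, the transcendence degree of the residue extension is at most that of the field extension. Applied to $F/\kappa(\eta)$, this gives $\operatorname{trdeg}_k\kappa(w)\ge\operatorname{trdeg}_k\kappa(\eta)-1$. ∎

For a test valuation $w$ on $\kappa(\eta)$, let $K_w$ be the completion of $\kappa(\eta)$ if $w$ is divisorial, and $\kappa(\eta)((\pi))$ if $w$ is trivial. Its residue field is $\kappa(w)$. Let $y_w\in Y(K_w)$ be the tautological point.

**Lemma 5.3.** *Let $K$ be a complete discretely valued field with $k\subset\mathcal O_K$ and residue field $\kappa$. Let $y=\alpha_*\mathbf y\in Y(K)$ induce a test valuation $w$, and let $\sigma\in\operatorname{Gal}(\kappa^s/\kappa)$. Consider the statements:*

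- *(i) $f$ is split at $w$ for the restriction of $\sigma$ to $\kappa(w)^s$;*
- *(ii) $\sigma$ fixes a $\kappa^s$-point above $\bar\alpha$ of some $I_B$.*

*Then (i) implies (ii). If $(K,y)=(K_w,y_w)$, then (ii) implies (i).*

*Proof.* Both directions use the following construction. Let $\mathcal V$ be a smooth $\mathcal O_K$-scheme such that $\sigma$ fixes a component of $\mathcal V_{\kappa^s}$. That component is defined over a finite extension $\kappa_1\subset\kappa^s$ of $\kappa$, fixed pointwise by $\sigma$. Let $K_1/K$ be the corresponding unramified extension. Let $\mathcal O_L$ be the completed local ring of $\mathcal V_{\mathcal O_{K_1}}$ at the generic point of the component.

Then $\mathcal O_L$ is a complete discrete valuation ring with uniformiser $\pi$, and $\mathcal V(\mathcal O_L)\neq\emptyset$. By excellence, $\mathcal O_K\to\mathcal O_L$ is a regular homomorphism. The field $\kappa_1$ is algebraically closed in the residue field $\ell$ of $L$. Therefore:

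$(*)$ a finite étale $\kappa$-scheme with an $\ell$-point has a $\kappa^s$-point fixed by $\sigma$.

Assume (i), witnessed by $\mathcal U$. Apply the construction to $\mathcal V=\mathcal U\otimes_{\mathcal O_w}\mathcal O_K$. Then $y$ lifts to $X(L)$. By Proposition 5.1(2) over $L$, some solution $B$, and hence $I_B$, has an $\ell$-point above $\bar\alpha$. Now $(*)$ gives (ii).

Assume (ii) and $(K,y)=(K_w,y_w)$. Apply the construction to $\mathcal V=\operatorname{Spec}(B\otimes_A\mathcal O_K)$. Evaluating the solution gives a point $x\in X_\eta(L)$. The homomorphism $\mathcal O_w\to\mathcal O_K$ is regular, so $\mathcal O_w\to\mathcal O_L$ is regular.

Suppose that $w$ is divisorial. By the Néron–Popescu theorem [St, Tag 07GC], $\mathcal O_L$ is a filtered colimit of smooth $\mathcal O_w$-algebras. Since $L=\mathcal O_L\otimes_{\mathcal O_w}\kappa(\eta)$, the point $x$ factors through the generic fibre of a smooth $\mathcal O_w$-scheme $\mathcal U$ that has an $\mathcal O_L$-point. The scheme of components of its special fibre has an $\ell$-point, and $(*)$ gives (i).

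Suppose that $w$ is trivial. Then $L$ is separable over $\kappa=\kappa(\eta)$. So $x$ factors through the smooth locus $\mathcal U$ of the reduced closure of its image in $X_\eta$. The resulting $L$-point of the finite étale $\kappa$-scheme of components of $\mathcal U$ is an $\mathcal O_L$-point, so it gives an $\ell$-point. Again $(*)$ gives (i). ∎

## 6. Proof of Theorem A

### Sufficiency

We prove part 1. Assume $\mathrm{PS}(v,q)$, and write a given point $y\in Y(K)$ as $\alpha_*\mathbf y$ for a $Y$-chart $(A,\mathbf y)$. Let $E=\operatorname{Frac}A$, and let $\tilde A$ be the integral closure of $A$ in $E^s$. Extend $\bar\alpha:A\to\mathbf F_q$ to $\varphi:\tilde A\to\bar{\mathbf F}_q$.

Since $A$ is normal, the decomposition group of $\ker\varphi$ surjects onto the automorphism group of the residue extension. So there is $\sigma\in\operatorname{Gal}(E^s/E)$ with
$$\varphi(\sigma x)=\varphi(x)^q\quad\text{for all }x\in\tilde A.$$
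Its restriction to $k^s$ is a $(v,q)$-Frobenius.

By Lemma 5.2, the point $\mathbf y\in Y(E((t)))$ induces a test valuation. Apply $\mathrm{PS}(v,q)$ to it, and then Lemma 5.3 to the inclusion $A\to E[[t]]$. We obtain a solution $B$ and an $A$-homomorphism $\psi:\mathcal O(I_B)\to E^s$ with $\sigma\psi=\psi$.

As $I_B$ is finite over $A$, the image of $\psi$ lies in $\tilde A$. Then $\varphi\psi$ takes values in $\mathbf F_q$, so it is an $\mathbf F_q$-point of $I_B$ above $\bar\alpha$. By Proposition 5.1(3), $y$ lifts to $X(K)$. This proves part 1.

Now suppose that $Y$ is smooth and irreducible and that $f$ is proper. Every polynomial over $\mathcal O$ vanishing at $\mathbf y$ vanishes at $\alpha_*\mathbf y$. So if $y$ maps to the generic point of $Y$, then so does $\mathbf y$, and the argument above uses only a test valuation of $k(Y)$.

Such points $y$ are dense in $Y(K)$ by Baire's theorem. Indeed, $Y$ has countably many proper closed subvarieties, and by smoothness the $K$-points of each are nowhere dense. Since $f$ is proper, $f(X(K))$ is closed. So test valuations of $k(Y)$ suffice in part 1. The converse implications below hold for all test valuations, so this also proves the last assertion of Theorem A.

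### Necessity

Let $k'$ be as in Lemma 4.3.

**Proposition 6.1.** *Suppose that $v\nmid\Delta$, $q>Q$ and $f(X(K))=Y(K)$. Let $w$ be a test valuation, and let $\sigma\in\operatorname{Gal}(\kappa(w)^s/\kappa(w))$ agree on $k'$ with a $(v,q)$-Frobenius $\tau$. Then $f$ is $\sigma$-split at $w$.*

*Proof.* Write $y_w=\alpha_*\mathbf y$ for a $Y$-chart $(A,\mathbf y)$ and a map $\alpha:A\to\mathcal O_{K_w}$. Take $V$, $G$ and $J$ from Lemma 4.3. Choose $x_0\in V(\kappa(w)^s)$ above $\bar\alpha$, and let $g\in G$ satisfy $\sigma x_0=gx_0$.

We first find a point over $\bar{\mathbf F}_q$ with the same Frobenius element $g$. The image $j\in J(k^s)$ of $x_0$ satisfies $\tau j=\sigma j=gj$. Reduce $j$ modulo the prime above $v$ for which $\tau$ is a $(v,q)$-Frobenius. This gives $\bar j\in J(\bar{\mathbf F}_q)$ with $\mathrm{Fr}\,\bar j=g\bar j$, where $\mathrm{Fr}$ is the $q$th power map.

Let $V^g$ be the twist of $V_{\mathbf F_q}$ on whose geometric points Frobenius acts as $g^{-1}\mathrm{Fr}$. It is a cover of the tower $\operatorname{Spec}(A\otimes_R\mathbf F_q)$. It is mild, because it becomes isomorphic to $V_{\mathbf F_q}$ over the constant extension whose degree is the order of $g$.

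The geometric component $\bar j$ is stable under the twisted Frobenius. So it defines a geometrically connected component $W$ of $V^g$, of degree at most $C$ over the tower. By (4) and Lemma 4.2(2), $W(\mathbf F_q)\ne\emptyset$. That is, there is
$$x_1\in V(\bar{\mathbf F}_q)\quad\text{with}\quad\mathrm{Fr}\,x_1=gx_1.$$

The image of $x_1$ is an $\mathbf F_q$-point of $A$. By smoothness it lifts to a map $A\to\mathcal O_K$. By surjectivity and Proposition 5.1, some $I_B$ has an $\mathbf F_q$-point above it. As $V$ splits $I_B$, this point is $\psi(x_1)$ for an $A$-morphism $\psi:V\to I_B$. Then
$$\psi(gx_1)=\psi(\mathrm{Fr}\,x_1)=\mathrm{Fr}\,\psi(x_1)=\psi(x_1).$$
Since $V$ is connected, $\psi\circ g=\psi$. Hence $\sigma\psi(x_0)=\psi(gx_0)=\psi(x_0)$, and Lemma 5.3 applies. ∎

Part 2 of Theorem A is a special case of Proposition 6.1. Part 4 follows from Proposition 6.1 and part 1.

In part 3, (b) implies (c) by part 1, and (c) clearly implies (a). Assume (a), and let $w$ and $\sigma$ be given. By Chebotarev's theorem, infinitely many places have a Frobenius equal to $\sigma$ on $k'$. Choose one with $v\nmid\Delta$, $q_v>Q$ and $f(X(k_v))=Y(k_v)$. Proposition 6.1 shows that $f$ is $\sigma$-split at $w$. This completes the proof of Theorem A. ∎

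## 7. Complements

### Comparison with the condition of [LSS]

Let $f$ be as in §1.1. Let $f':X'\to Y'$ be a modification with $X'$ and $Y'$ smooth and proper, and let $w$ be the valuation of a codimension one point of $Y'$. The scheme $\mathcal X=X'\times_{Y'}\operatorname{Spec}\mathcal O_w$ is regular, and proper and flat over $\mathcal O_w$.

**Proposition 7.1.** *The morphism $f$ is $\sigma$-split at $w$ if and only if $\sigma$ fixes a geometric component of multiplicity one of the special fibre of $\mathcal X$.*

*Proof.* If $\sigma$ fixes such a component, take for $\mathcal U$ the smooth locus of $\mathcal X$.

Conversely, let $\mathcal U$ be given. Let $O$ be its local ring at the generic point of the component of the special fibre that contains the $\sigma$-fixed geometric component. A proper birational morphism onto a regular scheme is surjective on points with values in any field, by the Lang–Nishimura argument. So the given $\operatorname{Frac}O$-point of $X$ lifts to $X'$. By properness it extends to an $O$-point of $\mathcal X$.

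A section of a regular scheme of finite type over a discrete valuation ring lands in the smooth locus [BLR, §3.1, Proposition 2]. Apply this to the regular scheme $\mathcal X\otimes_{\mathcal O_w}O$. It follows that a dense open subset of our component maps to the smooth locus of the special fibre of $\mathcal X$. The geometric component receiving the $\sigma$-fixed one has multiplicity one and is fixed by $\sigma$. ∎

By Hironaka's theorem, every divisorial valuation of $k(Y)$ arises from such a modification. At the trivial valuation of $k(Y)$ the condition is automatic, because the generic fibre is geometrically integral. So the equivalence of (a) and (b) in Theorem A(3) specialises to [LSS, Theorem 1.4], and (c) is its effective form. The condition $\mathrm{PS}(v,q_v)$ takes the place of the conditions on $s$-invariants in [LSS, Theorem 1.5], and does not require choosing a modification.

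### The shape of the bound

Let $h\ge d\ge2$ be integers, with $h$ large. Choose a prime $p\equiv3\pmod 4$ with $h^d/2<p<h^d$. Expanding $p$ in base $h$ gives $p=G(h)$, where $G\in\mathbf Z[T]$ has degree less than $d$ and coefficients in $[0,h)$. Let $Y=\operatorname{Spec}\mathbf Q$, and let $X\subset\mathbf A^3$ be the conic
$$z=h,\qquad x^2+y^2=G(z).$$
This morphism has a presentation with $n=5$, $M=O(d)$ and $H=O(h^2)$. The conic has points over almost all completions of $\mathbf Q$, but none over $\mathbf Q_p$, and $\log p\gg M\log H$. So the factor $\log H$ in (2) is best possible, and a positive power of $M$ is necessary.
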